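\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.08in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{bedford}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ddc}{dd^c}
\newcommand{\loc}{\mathrm{loc}}
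\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\sR}{\mathscr R}

\begin{document}

\title[Limits of Monge--Amp\`ere measures under common bounds]
{Limits of Complex Monge--Amp\`ere Measures under Common Bounds
and the Hessian Operator of Order $n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bedford asked which measures are limits of $(dd^cu_j)^n$ when bounded
plurisubharmonic functions $u_j$ converge to $\varphi$ in
$L^1_{\loc}$. If the sequence has no common bound, every Radon measure
can occur. We show that under a common bound the answer is governed by
the operator $w\mapsto(dd^cw)^{n-1}\wedge dd^c\varphi$. Let $\varphi$
be any bounded plurisubharmonic function on a bounded pseudoconvex
Runge domain in $\C^n$, $n\geq2$. We characterize the limits of
sequences of bounded energy by one trace inequality. For sequences
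with a common lower bound, we determine the largest mass a limit can
put on a compact set, up to dimensional constants, and the closure of
the set of finite limits in total variation. When $dd^c\varphi$ is
comparable to the Euclidean form on a ball, the limits of bounded
energy are exactly the finite complex $(n-1)$-Hessian measures of
finite energy. The construction uses hypersurfaces with prescribed
tangent directions. The converse rests on an energy version of the
strong holomorphic Morse inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Monge--Amp\`ere operator of Bedford and Taylor \cite{BT} is
continuous along monotone sequences of locally bounded
plurisubharmonic (psh) functions. Cegrell \cite{Ce83} and Lelong
\cite{Le} discovered that it is discontinuous in $L^1_{\loc}$, even
along sequences with a common bound. Bedford asked what the limits
are. We write
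\[
 \ddc=\frac{i}{2\pi}\partial\bar\partial,\qquad
 \MA(u)=(\ddc u)^n,\qquad \beta=\ddc|z|^2 .
\]
Measures are nonnegative Radon measures, their convergence is vague,
and $\|\cdot\|$ applied to a signed measure is the total variation.

\begin{bedford}[Bedford \cite{Bed}; see {\cite[Question~2]{DGZ}}]
Let bounded psh functions $u_j$ converge in $L^1_{\loc}$ to a bounded
psh function $\varphi$. Describe the cluster points of $\MA(u_j)$.
\end{bedford}

Qin \cite{Qin} recently treated sequences without a common bound. He
proved that on bounded hyperconvex domains, bounded pseudoconvex Runge
domains and some others in $\C^n$, $n\geq2$, every measure is a limit
for every $\varphi$. In that setting the limit retains no information
about $\varphi$.

With a common bound the situation is different, and little was known.
Cegrell \cite{Ce84} showed that in $\C^2$ the limits form a set that
is star-shaped about $\MA(\varphi)$, and that they do not charge
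pluripolar sets. For $\varphi=0$ the only limit is zero \cite{Qin}. We
know of no earlier description of the limits, or of the sets they can
charge, even for $\varphi=|z|^2$ in $\C^2$. This paper treats that
problem in all dimensions.

Throughout, $\Omega\subset\C^n$ ($n\geq2$) is a bounded pseudoconvex
Runge domain, for instance a convex one, and $\varphi$ is a bounded
psh function on $\Omega$. An \emph{approximating sequence} is a
sequence of bounded psh functions tending to $\varphi$ in
$L^1_{\loc}(\Omega)$. It has \emph{bounded energy} if
\[
 \sup_{K\Subset\Omega}\ \limsup_{j\to\infty}\int_K|u_j|\,\MA(u_j)<\infty .
\]
We consider two reachable sets.
\begin{itemize}
\item $\sR_e(\varphi)$ consists of the finite measures $\lim\MA(u_j)$,
where $(u_j)$ is an approximating sequence of bounded energy.
\item $\sR_M(\varphi)$ consists of the measures $\lim\MA(u_j)$, where
$(u_j)$ is an approximating sequence with $u_j\geq-M$.
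\end{itemize}
By Hartogs' lemma, sequences of the second kind are locally uniformly
bounded, and the finite members of $\sR_M(\varphi)$ lie in
$\sR_e(\varphi)$. The limit along any locally uniformly bounded
sequence belongs to sets of both kinds on each relatively compact ball.

A smooth function has \emph{index at most one} if its complex Hessian
has at most one negative eigenvalue at each point. Let $\cV(\Omega)$
be the set of nonpositive $v\in C_c^\infty(\Omega)$ of index at most
one. For psh $\psi$ and smooth $v$, put
\[
 H_\psi(v)=(\ddc v)^{n-1}\wedge\ddc\psi,\qquad
 e_\psi(v)=\int(-v)\,H_\psi(v).
\]
The signed measure $H_\psi(v)$ need not be positive, but we shall see
that $e_\psi(v)\geq0$ for $v\in\cV(\Omega)$.

\begin{maintheorem}\label{thm:A}
A finite measure $\mu$ on $\Omega$ belongs to $\sR_e(\varphi)$ if and
only if there is a constant $C$ such that
\begin{equation}\label{eq:trace}
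 \int_\Omega(-v)\,d\mu\leq C\,e_\varphi(v)^{1/n}
 \qquad\text{for all }v\in\cV(\Omega).
\end{equation}
\end{maintheorem}

In particular, $\sR_e(\varphi)$ is a convex cone, and it contains
every measure dominated by one of its members. No regularity of
$\varphi$ is assumed.

For sequences with a common lower bound, the relevant quantity is the
capacity
\[
 \Capa_\varphi(K)=\inf\{e_\varphi(v):v\in\cV(\Omega),\ v\leq-1\text{ on }K\}
\]
of a compact set $K\subset\Omega$.

\begin{maintheorem}\label{thm:B}
Normalize $\varphi$ by $-1\leq\varphi\leq0$.
\begin{enumerate}
\item For every $M\geq2$ and every compact $K\subset\Omega$,
\[
 2^{4-6n}M^{n-1}\Capa_\varphi(K)\leq
 \sup_{\mu\in\sR_M(\varphi)}\mu(K)\leq 2^nM^{n-1}\Capa_\varphi(K).
\]
\item A finite measure is a limit in total variation of members of
$\bigcup_M\sR_M(\varphi)$ if and only if it vanishes on every compact
set $K$ with $\Capa_\varphi(K)=0$.
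\end{enumerate}
\end{maintheorem}

For $\varphi=|z|^2$, the operator $H_\varphi$ is the complex Hessian
operator of order $n-1$ \cite{Bl}. Let $\cE^1_{n-1}$ be the class of
$(n-1)$-subharmonic functions of finite energy \cite{Lu}. A set is
\emph{$(n-1)$-polar} if it is locally contained in the $-\infty$ locus
of an $(n-1)$-subharmonic function.

\begin{maintheorem}\label{thm:C}
Let $\Omega$ be a ball, and suppose that
$c^{-1}\beta\leq\ddc\varphi\leq c\beta$ for some constant $c$.
\begin{enumerate}
\item $\sR_e(\varphi)$ is the set of finite measures of the form
$(\ddc w)^{n-1}\wedge\beta$ with $w\in\cE^1_{n-1}(\Omega)$.
\item A compact set is charged by $\lim\MA(u_j)$ for some locally
uniformly bounded approximating sequence if and only if it is not
$(n-1)$-polar.
\end{enumerate}
\end{maintheorem}

Thus weak convergence lowers the order of the operator by exactly one.
In $\C^2$ the limits of bounded energy are the finite measures in the
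Sobolev space $H^{-1}$, and the exceptional sets are the polar sets of
Newtonian potential theory. For example, at $\varphi=|z|^2$, Lebesgue
measure on $\mathbb R^n\subset\C^n$ is a limit along a locally
uniformly bounded sequence if and only if $n\geq3$.

The construction starts from a classical observation. If
$k^{-1}\log|F_k|^2\to\varphi$ and $w<\varphi$ is smooth and psh, then
the Monge--Amp\`ere measures of $\max\{k^{-1}\log|F_k|^2,w\}$ tend to
$H_\varphi(w)$. Truncated logarithms of this kind underlie \cite{Le}
and \cite{Qin}. The new point is that $w$ need not be psh. Positivity
of $H_\varphi(w)$ is a trace condition, so $\ddc\varphi$ splits
pointwise into forms of rank one that each satisfy it. A corrugation,
as in convex integration, makes the hypersurfaces $\{F_k=0\}$ follow
these forms on most of their area. A psh envelope then corrects the
remaining part at a small cost in total variation.

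For the converse we must estimate $\MA(u_j)$ by $e_{u_j}(v)$, which is
linear in $u_j$ and so passes to the limit. The estimate comes from
the fact that replacing a function of index at most one by its psh
envelope does not decrease the Aubin--Mabuchi energy
(Theorem~\ref{thm:morse}). This is an energy analogue of Demailly's
strong Morse inequality in degree one \cite{De85}. Its proof follows
the relation between analytic torsion and equilibrium energy found by
Berman and Boucksom \cite{BB}.

Section~\ref{sec:construction} contains the construction and
Section~\ref{sec:inequality} the energy inequality.
Theorems~\ref{thm:A} and~\ref{thm:B} are proved in
Section~\ref{sec:classification}, and Theorem~\ref{thm:C} in
Section~\ref{sec:hessian}. Section~\ref{sec:question} records what
these results leave open.

\section{Potentials with prescribed Hessian measures}\label{sec:construction}

Compact subsets of $\Omega$ have their polynomial hulls in $\Omega$.
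Hence for every compact $K\subset\Omega$ there is a function
\[
 \rho=\log\Bigl(\sum_i|P_i|^2+\eps(1+|z|^2)^d\Bigr),\qquad
 P_i\in\C[z],\quad\deg P_i\leq d,\quad\eps>0,
\]
such that $\rho<0$ on $K$, $\{\rho\leq1\}\subset\Omega$, and $0$ is a
regular value of $\rho$. We call $D=\{\rho<0\}$ a \emph{standard}
subset of $\Omega$. The form $\ddc\rho$ extends to a K\"ahler form on
$\PP^n$ in the class $c_1(\mathcal O(d))$.

A \emph{background} on $D$ is a smooth strictly psh function $\psi$
defined near $\overline D$. A function $w\in C^\infty(\overline D)$ is
\emph{$\psi$-admissible} if
\[
 (\ddc w)^k\wedge(\ddc\psi)^{n-k}>0\quad\text{on }\overline D
 \qquad(1\leq k\leq n-1).
\]
By G\r arding's theory (see \cite{Bl}), these inequalities define an
open convex cone of $(1,1)$-forms at each point. The cone contains the
positive forms and is stable under addition of semipositive ones. Its
elements $\alpha$ have at least $n-1$ positive eigenvalues and satisfy
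$\alpha^{n-2}\wedge\ddc\psi>0$.

For $\eta>0$, fix a smooth convex function $\chi_\eta$ with
$\chi_\eta(t)=0$ for $t\leq-\eta$ and $\chi_\eta(t)=t$ for
$t\geq\eta$. Then $t^+\leq\chi_\eta(t)\leq t^++\eta$, and
$y+\chi_\eta(x-y)$ is a regularized maximum of $x$ and $y$.

We use Lelong's approximation theorem in the form
\cite[Theorem~4.2.13]{Ho}: on a pseudoconvex open set, every psh
function is an $L^1_{\loc}$ limit of functions $N^{-1}\log|F|^2$ with
$F$ holomorphic.

\subsection{Oscillation along families of hyperplanes}

\begin{lemma}\label{lem:oscillation}
Let $\psi$ be a background on $D$. Let $q$ be a continuous real
$(n-1,n-1)$-form on $\overline D$ with $q\wedge\ddc\psi>0$. For every
$\eps>0$ there are a background $\psi'$ and a continuous
$(n-1,n-1)$-form $\gamma$ on $\overline D$ such that
\[
 |\psi'-\psi|<\eps,\qquad\gamma\geq0,\qquad\gamma+q\geq0,\qquad
 \int_D\ddc\psi'\wedge\gamma<\eps .
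\]
\end{lemma}

\begin{proof}
Identify real forms of bidegrees $(1,1)$ and $(n-1,n-1)$ with
Hermitian matrices, so that the wedge product becomes the trace
pairing. For a matrix $S>0$, put
\[
 \gamma(S)=S^{-1/2}\,(S^{1/2}qS^{1/2})^-\,S^{-1/2},
\]
where $(\cdot)^-\geq0$ is the negative part. This depends continuously
on $S$ and $q$, and $\gamma(S)\geq0$, $\gamma(S)+q\geq0$.

Call $R\geq0$ \emph{good} if it has rank at most one and
$\tr(Rq)\geq0$. Then $R^{1/2}qR^{1/2}\geq0$. Since
$|S^{1/2}-R^{1/2}|\leq|S-R|^{1/2}$ in operator norm,
\begin{equation}\label{eq:good}
 \tr(S\gamma(S))=\tr(S^{1/2}qS^{1/2})^-
 \leq C\,|S-R|^{1/2}\bigl(|S|+|R|\bigr)^{1/2}.
\end{equation}
We shall make $\ddc\psi'$ close in $L^1$ to a field of good matrices.

Write $T=\ddc\psi$. At a point $x$, diagonalize $q(x)$ in a
$T(x)$-orthonormal coframe and apply the discrete Fourier transform to
that coframe. This gives linear forms $\ell_1,\dots,\ell_n$ with
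\[
 T(x)=\sum_i\ddc|\ell_i|^2,\qquad
 q(x)\wedge\ddc|\ell_i|^2=\tfrac1n\,q(x)\wedge T(x)>0 .
\]
Fix a small $\delta>0$. Choose finitely many disjoint cubes
$Q\subset D$ covering $D$ up to a set of volume less than $\delta$.
Let $\ell_{Q,i}$ be the forms attached to the center $x_Q$. If the
cubes are small enough, then on $Q$ each $\ddc|\ell_{Q,i}|^2$ is good
and
\[
 \tfrac\delta2\,T\leq T-(1-\delta)T(x_Q)\leq2\delta\,T .
\]
Choose $\zeta_Q\in C_c^\infty(Q)$ with $0\leq\zeta_Q\leq1$ and
$\int_Q(1-\zeta_Q)\leq\delta|Q|$. Let $b\geq0$ be a smooth
$1$-periodic function of mean one supported in
$[0,\delta]+\mathbb Z$. Let $B$ be periodic with $B''=b-1$. For
$\tau>0$, set
\[
 \psi'=\psi+4(1-\delta)\tau^2\sum_{Q,i}\zeta_Q\,
 B(\operatorname{Re}\ell_{Q,i}/\tau).
\]
With $b_i=b(\operatorname{Re}\ell_{Q,i}/\tau)$, we have on $Q$
\[
 \ddc\psi'=\bigl[T-(1-\delta)\zeta_QT(x_Q)\bigr]
 +(1-\delta)\zeta_Q\sum_ib_i\,\ddc|\ell_{Q,i}|^2+O(\tau).
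\]
So for small $\tau$ the function $\psi'$ is a background, and
$|\psi'-\psi|<\eps$.

Let $R$ be the middle term at the points of $Q$ where exactly one
$b_i$ is nonzero. Let $R=0$ at all other points of $D$. Then $R$ is
good everywhere. The real forms $\operatorname{Re}\ell_{Q,i}$ are
linearly independent, so as $\tau\to0$,
\[
 \int_Qb_i\to|Q|,\qquad
 \limsup\int_Qb_i\mathbf 1_{\{b_l\neq0\}}\leq\delta|Q|\quad(l\neq i).
\]
For small $\tau$ it follows that $\int_D|R|\leq C$ and
$\int_D|\ddc\psi'-R|\leq C\delta$, with $C$ independent of $\delta$.
Take $\gamma=\gamma(\ddc\psi')$. By \eqref{eq:good} and the
Cauchy--Schwarz inequality,
$\int_D\ddc\psi'\wedge\gamma\leq C\sqrt\delta$.
\end{proof}

\subsection{Truncations and envelopes}

The pointwise bound in the next proof goes back to Berman \cite{Be}.

\begin{lemma}\label{lem:envelope}
Let $f\in C^\infty(\overline D)$ have a bounded psh minorant that
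equals $f$ near $\partial D$. Let $u$ be its largest psh minorant.
Then $\MA(u)$ is carried by $\{u=f\}$, and
\[
 \|\MA(u)-(\ddc f)^n\|\leq2\int_D\bigl((\ddc f)^n\bigr)^- .
\]
\end{lemma}

\begin{proof}
By balayage \cite{BT}, $\MA(u)$ is carried by $Z=\{u=f\}$. On $Z$ we
have $\ddc f\geq0$, so $f+\eps|z|^2$ is psh near $Z$. It dominates
$u+\eps|z|^2$, with equality on $Z$. The inequality
$\MA(\max\{a,b\})\geq\mathbf1_{\{a\geq b\}}\MA(a)$ for bounded psh
functions \cite[Chapter~3]{GZ} gives
\[
 \MA(u)\leq\mathbf1_Z\MA(u+\eps|z|^2)\leq\mathbf1_Z(\ddc f+\eps\beta)^n .
\]
Hence $\MA(u)\leq((\ddc f)^n)^+$. Since $u=f$ near $\partial D$,
Stokes' theorem gives $\int_D\MA(u)=\int_D(\ddc f)^n$. The estimate
follows.
\end{proof}

\begin{proposition}[Realization of Hessian measures]\label{prop:realize}
Let $D$ be standard, let $\psi$ be a background, and let $w$ be
$\psi$-admissible with $w<\psi$ on $\overline D$. For each open
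$U\Subset D$ there are locally bounded psh functions $u_k$ on $\C^n$
such that
\[
 u_k\to\psi\ \text{in }L^1(U),\qquad
 \MA(u_k)\to H_\psi(w)\ \text{on }U,\qquad
 u_k\geq\min_{\overline D}w,
\]
and $u_k\geq w$ almost everywhere on $U$ with respect to $\MA(u_k)$.
\end{proposition}

\begin{proof}
Fix $0<\eta<1/3$ with $w+5\eta<\psi$, and write $\chi=\chi_\eta$.
Choose $a>0$ small and then $A$ large, so that $r=A(\rho+a)$ satisfies
$r<w-1$ on $\overline U$ and $r>\max_{\overline D}\psi+2$ on
$\partial D$. Put
\[
 \tilde w=r+\chi(w-r),\qquad N=\{w-r\geq-\eta\},\qquad
 W=\{x\in D:\tilde w+3\eta<\psi\}.
\]
Then $\tilde w$ is admissible, equals $w$ on $\overline U$, and equals
$r$ outside the compact set $N$. On $N$ we have
$\tilde w\leq w+2\eta$, so $\overline U\subset N\subset W$.

Apply Lemma~\ref{lem:oscillation} with $q=(\ddc\tilde w)^{n-1}$ and
$\eps<\eta$, obtaining $\psi'$ and $\gamma$. Choose
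$g_k=N_k^{-1}\log|F_k|^2$ tending to $\psi'$ in $L^1$ near
$\overline D$, and set
\[
 h_k=g_k-\tilde w,\qquad f_k=\tilde w+\chi(h_k).
\]
The function $f_k$ is smooth, because it equals $\tilde w$ near
$\{F_k=0\}$. It is psh on $D\setminus N$. By Hartogs' lemma it equals
$r$ near $\partial D$ for large $k$.

Off the zeros of $F_k$ we have $\ddc g_k=0$. Therefore
$\ddc f_k=(1-\chi'(h_k))\ddc\tilde w+\chi''(h_k)\,dh_k\wedge d^ch_k$,
and
\begin{equation}\label{eq:expansion}
 (\ddc f_k)^n=(1-\chi'(h_k))^n(\ddc\tilde w)^n+\Theta_k\wedge q,
\end{equation}
where
\[
 \Theta_k=n(1-\chi'(h_k))^{n-1}\chi''(h_k)\,dh_k\wedge d^ch_k\geq0 .
\]
On $W$ the functions $h_k$ tend in $L^1$ to $\psi'-\tilde w>2\eta$. So
$f_k\to\psi'$ in $L^1(W)$, and the first term of
\eqref{eq:expansion} tends to zero in $L^1(W)$.

Let $G$ be a primitive of $1-(1-\chi')^n$. Then
\[
 \Theta_k=\ddc G(h_k)+G'(h_k)\,\ddc\tilde w .
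\]
Since $G'=1$ on $[\eta,\infty)$, we obtain
$\Theta_k\to\ddc(\psi'-\tilde w)+\ddc\tilde w=\ddc\psi'$ on $W$. Thus
$(\ddc f_k)^n\to\ddc\psi'\wedge q$ on $W$. Moreover
$\Theta_k\wedge q\geq-\Theta_k\wedge\gamma$, and $(\ddc f_k)^n\geq0$
off $N$. Hence
\[
 \limsup_k\int_D\bigl((\ddc f_k)^n\bigr)^-
 \leq\limsup_k\int_N\Theta_k\wedge\gamma
 \leq\int_D\ddc\psi'\wedge\gamma<\eps .
\]

Let $u_k$ be the largest psh minorant of $f_k$ on $D$. The functions
$r$, $g_k$ and $\min w$ are psh minorants. So $u_k=r$ near
$\partial D$, and $u_k$ extends by $r$ to $\C^n$. Also
$u_k\geq\min w$, and $g_k\leq u_k\leq f_k$ gives $u_k\to\psi'$ in
$L^1(U)$. By Lemma~\ref{lem:envelope}, $u_k=f_k\geq w$ almost
everywhere for $\MA(u_k)$, and
\[
 \limsup_k\Bigl|\int\xi\,\MA(u_k)-\int\xi\,\ddc\psi'\wedge q\Bigr|
 \leq2\eps\sup|\xi|\qquad(\xi\in C_c(U)).
\]
As $\eps\to0$, we have $\psi'\to\psi$ uniformly, and so
$\ddc\psi'\wedge q\to H_\psi(w)$ on $U$. A diagonal sequence has the
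required properties.
\end{proof}

\begin{corollary}\label{cor:diagonal}
Assume $-1\leq\varphi\leq0$. Let $D_j$ be standard sets exhausting
$\Omega$, with backgrounds $\varphi_j>-1$ that tend to $\varphi$ in
$L^1_{\loc}(\Omega)$. Let $w_j\leq0$ be $\varphi_j$-admissible on
$D_j$, and suppose that $H_{\varphi_j}(w_j)\to\mu$.
\begin{enumerate}
\item If $\mu$ is finite and
$\sup_j\int_{D_j}(-w_j)H_{\varphi_j}(w_j)<\infty$, then
$\mu\in\sR_e(\varphi)$.
\item If $w_j\geq1-M$ for all $j$, then $\mu\in\sR_M(\varphi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take compact sets $K_j\subset D_j$ exhausting $\Omega$. Apply
Proposition~\ref{prop:realize} to $w_j-1$ on a neighborhood of $K_j$,
and select one sufficiently late term $u_j$. We may arrange that
$u_j\to\varphi$, $\MA(u_j)\to\mu$, and
\[
 \int_{K_j}(-w_j)\MA(u_j)\leq1+\int_{D_j}(-w_j)H_{\varphi_j}(w_j).
\]
In case (2), $u_j\geq-M$. In case (1), fix a compact set $K$. For
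large $j$, Hartogs' lemma gives $u_j\leq1$ on $K$, while
$u_j\geq w_j-1$ almost everywhere on $K$ for $\MA(u_j)$. So
$|u_j|\leq1-w_j$ there, and the sequence has bounded energy.
\end{proof}

\section{An energy inequality for functions of index one}\label{sec:inequality}

\subsection{Projective manifolds}

Let $Y$ be a projective manifold of dimension $m\geq1$. Let $L$ be a
line bundle with a metric $h$ whose curvature $\theta$ is K\"ahler.
For $f$ smooth, or bounded and $\theta$-psh, write
$\theta_f=\theta+\ddc f$ and
\[
 E(f)=\frac1{m+1}\sum_{l=0}^m\int_Yf\,\theta_f^l\wedge\theta^{m-l}.
\]
For smooth $f$, let $P(f)$ be its largest $\theta$-psh minorant.

\begin{theorem}\label{thm:morse}
Let $f\in C^\infty(Y)$. If $\theta_f$ has at most one negative
eigenvalue at each point, then $E(P(f))\geq E(f)$.
\end{theorem}

\begin{proof}
Replacing $f$ by $sf$ and letting $s\uparrow1$, we may assume that
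$\theta_f$ has at least $m-1$ positive eigenvalues everywhere.

For $0\leq t\leq1$, give $L^k$ the metric $h^ke^{-ktf}$, and give $Y$
the fixed metric $\theta$. Let $\Box_{q,t}$ be $1/k$ times the Kodaira
Laplacian on $L^k$-valued $(0,q)$-forms. Let $\Pi_t$ be the orthogonal
projection onto $H^0(Y,L^k)$. We take $k$ so large that
$H^q(Y,L^k)=0$ for $q\geq1$.

We use two known asymptotic formulas, neither of which requires
$\theta_{tf}$ to be positive. The first is Bismut's heat kernel
asymptotic \cite{Bi}, \cite[Theorem~1.6.1]{MM}:
\begin{equation}\label{eq:heat}
 \frac{m!}{k^m}\sum_q(-1)^q\Tr\bigl(fe^{-\Box_{q,t}}\bigr)
 \longrightarrow\int_Yf\,\theta_{tf}^m=\frac d{dt}E(tf).
\end{equation}
Here $\Tr e^{-\Box_{q,t}}=O(k^m)$ uniformly in $t$, by the
Bochner--Kodaira formula and semigroup domination. The second is
Berman's Bergman kernel asymptotic \cite{Be}, combined with the
differentiability theorem \cite[Theorem~B]{BB}:
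\begin{equation}\label{eq:bergman}
 \frac{m!}{k^m}\Tr(f\Pi_t)\longrightarrow
 \int_Yf\,\theta_{P(tf)}^m=\frac d{dt}E(P(tf)).
\end{equation}
The left side is again bounded uniformly in $k$ and $t$.

\emph{Step 1: a truncated torsion.} Let $\lambda_{q,i}(t)$ be the
nonzero eigenvalues of $k^{-1}\bar\partial^*\bar\partial$ on
$(0,q)$-forms, $0\leq q<m$. Put
\[
 G(\lambda)=\int_1^\infty e^{-s\lambda}\frac{ds}s,\qquad
 Z_k(t)=\sum_{q=0}^{m-1}(-1)^q\sum_iG(\lambda_{q,i}(t)).
\]
Then $0<G(\lambda)\leq e^{-\lambda}/\lambda$ and
$\lambda G'(\lambda)=-e^{-\lambda}$.

We repeat the variation argument of Ray and Singer \cite{RS}. After
conjugation by $e^{-ktf/2}$, the Laplacians form an analytic family of
self-adjoint elliptic operators on a fixed Hilbert space, with kernels
of constant dimension. By Rellich's theorem, the $\lambda_{q,i}$ and
corresponding orthonormal eigenforms $\phi_{q,i}$ can be chosen
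analytic in $t$. Put
$\phi'_{q,i}=\bar\partial\phi_{q,i}/\|\bar\partial\phi_{q,i}\|$.
Differentiating the Rayleigh quotient gives
\[
 \frac{\dot\lambda_{q,i}}{\lambda_{q,i}}
 =k\bigl(\langle f\phi_{q,i},\phi_{q,i}\rangle
 -\langle f\phi'_{q,i},\phi'_{q,i}\rangle\bigr).
\]
In particular $|\dot\lambda_{q,i}|\leq2k\sup|f|\,\lambda_{q,i}$, so
$Z_k$ can be differentiated term by term. Together, the $\phi_{q,i}$
and $\phi'_{q,i}$ form an orthonormal eigenbasis of the orthogonal
complement of $H^0(Y,L^k)$. Hence
\[
 \dot Z_k(t)=k\Bigl(\Tr(f\Pi_t)
 -\sum_q(-1)^q\Tr\bigl(fe^{-\Box_{q,t}}\bigr)\Bigr).
\]
By \eqref{eq:heat}, \eqref{eq:bergman} and dominated convergence,
\begin{equation}\label{eq:torsion}
 E(P(f))-E(f)=\lim_{k\to\infty}\frac{m!}{k^{m+1}}\bigl(Z_k(1)-Z_k(0)\bigr).
\end{equation}

\emph{Step 2: the sign.} At $t=0$ the curvature is positive. So all
$\lambda_{q,i}(0)$ are bounded below by a positive constant
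independent of $k$, and the heat trace bound gives $Z_k(0)=O(k^m)$.

At $t=1$ we use the argument of Andreotti and Grauert
\cite[Chapter~VII]{De}. Since $\theta_f$ has $m-1$ positive
eigenvalues, there is a Hermitian metric on $Y$ for which the sum of
any two eigenvalues of $\theta_f$ is positive. For that metric, the
Bochner--Kodaira--Nakano inequality shows the following when $k$ is
large. Every $\bar\partial$-closed $L^k$-valued $(0,q)$-form $\alpha$
with $q\geq2$ can be written as $\bar\partial\phi$ with
$\|\phi\|^2\leq Ck^{-1}\|\alpha\|^2$. Up to the value of $C$, this
statement does not depend on the metric on $Y$. For the metric
$\theta$ it says that $\lambda_{q,i}(1)\geq1/C$ for all $q\geq1$.

The terms of $Z_k(1)$ with $q\geq1$ therefore sum to $O(k^m)$. The
terms with $q=0$ are positive. So the limit in \eqref{eq:torsion} is
nonnegative.
\end{proof}

\subsection{Restriction to hypersurfaces}

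\begin{proposition}\label{prop:key}
Let $v\in\cV(\Omega)$, and let $D=\{\rho<0\}$ be a standard set
containing $\supp v$. Let $u$ and $\psi$ be psh on $\Omega$, with $u$
locally bounded and $u\leq0$ on $\{\rho\leq1\}$. Then
\begin{equation}\label{eq:key}
 \int_D(u-v)^+\,(\ddc u)^{n-1}\wedge\ddc\psi\leq e_\psi(v).
\end{equation}
In particular $e_\psi(v)\geq0$.
\end{proposition}

\begin{proof}
The function $(u-v)^+$ vanishes on $D\setminus\supp v$. If $c$ is so
large that $v+c|z|^2$ is psh, it is the difference of the psh
functions $\max\{u,v\}+c|z|^2$ and $v+c|z|^2$. By the monotone
convergence theorem for Monge--Amp\`ere operators
\cite[Chapter~III, Theorem~3.7]{De}, it suffices to treat functions
$u$ that are smooth, psh and nonpositive near $\{\rho\leq1/2\}$.

Both sides of \eqref{eq:key} are then linear and weakly continuous in
$\ddc\psi$. By Lelong's theorem, the Runge property and Bertini's
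theorem, we may assume that $\ddc\psi=[Y]$ for a smooth algebraic
hypersurface $Y\subset\PP^n$. Put $m=n-1$.

Choose $0<\eta<1/4$ with $\rho<-\eta$ on $\supp v$, and an integer $A$
with $A\rho\leq v$ on $\supp v$. On $\C^n$, define
\[
 F_0=A\chi_\eta(\rho),\qquad F=F_0+v .
\]
Near $\supp v$ we have $F_0=0$, and elsewhere $F$ is psh. So $F$ has
index at most one, and so does its restriction to $Y$. Moreover
$A\rho\leq F\leq F_0$, with equality where $\rho\geq\eta$.

Apply Theorem~\ref{thm:morse} on $Y$ with $\theta=A\,\ddc\rho$ and
$f=F-A\rho$. Put $f_0=F_0-A\rho$ and $\widehat F=A\rho+P(f)$. Then
$\widehat F$ is psh on $Y\cap\C^n$ and $A\rho\leq\widehat F\leq F$.
The cocycle formula for $E$ gives
\begin{align*}
 n\bigl(E(f)-E(f_0)\bigr)&=\int_Yv\,(\ddc v)^m=-e_\psi(v),\\
 n\bigl(E(P(f))-E(f_0)\bigr)
 &=\sum_{l=0}^m\int_Y(\widehat F-F_0)(\ddc\widehat F)^l\wedge(\ddc F_0)^{m-l}
 \leq\int_Y(\widehat F-F_0)(\ddc\widehat F)^m .
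\end{align*}
Therefore
\begin{equation}\label{eq:hat}
 \int_Y(F_0-\widehat F)(\ddc\widehat F)^m\leq e_\psi(v).
\end{equation}

Now work on $Y'=Y\cap\{\rho<1/2\}$. Where $\rho\geq0$ we have
$\widehat F\geq0\geq u$. So for $s>0$ the comparison principle
\cite{BT} gives
\[
 \int_{Y'\cap\{\widehat F<u-s\}}(\ddc u)^m
 \leq\int_{Y'\cap\{\widehat F<u-s\}}(\ddc\widehat F)^m .
\]
Integrating in $s$, we get
\[
 \int_{Y'}(u-\widehat F)^+(\ddc u)^m
 \leq\int_{Y'}(u-\widehat F)^+(\ddc\widehat F)^m .
\]
Finally $(u-v)^+\leq(u-\widehat F)^+\leq F_0-\widehat F$ on $Y'$, and
\eqref{eq:hat} completes the proof.
\end{proof}

\begin{corollary}\label{cor:necessary}
Assume $\varphi\leq0$, and let $v\in\cV(\Omega)$.
\begin{enumerate}
\item If $\mu\in\sR_e(\varphi)$, then
$\int(-v)\,d\mu\leq C+e_\varphi(v)$, with $C$ independent of $v$.
\item If $\mu\in\sR_M(\varphi)$, then
$\int(-v-M)^+\,d\mu\leq e_\varphi(v)$.
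\end{enumerate}
\end{corollary}

\begin{proof}
Let $(u_j)$ realize $\mu$, and let $\eps>0$. By Hartogs' lemma,
$u_j-\eps\leq0$ on $\{\rho\leq1\}$ for large $j$. Apply \eqref{eq:key}
with $u=u_j-\eps$ and $\psi=u_j$:
\[
 \int_D(u_j-\eps-v)^+\MA(u_j)\leq e_{u_j}(v).
\]
The right side tends to $e_\varphi(v)$, since $\ddc u_j\to\ddc\varphi$.
For (1), use $-v\leq(u_j-\eps-v)^++|u_j|+\eps$. For (2), use
$u_j\geq-M$. Let $j\to\infty$ and then $\eps\to0$.
\end{proof}

Since $e_\varphi(tv)=t^ne_\varphi(v)$, the inequality in (1), applied
to all $tv$ with $t>0$, implies \eqref{eq:trace}.

\section{Reachable limits and the main classification}\label{sec:classification}

\subsection{The Hessian equation}

Let $D=\{\rho<0\}$ be a standard set or a ball, and let $\psi$ be a
background on $D$. Denote by $\cH_\psi(D)$ the convex cone of
$\psi$-admissible functions vanishing on $\partial D$. Its elements
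are subharmonic for the metric $\ddc\psi$, and hence negative in $D$.
For them, $e_\psi(w)$ denotes the integral over $D$.

\begin{lemma}\label{lem:cone}
\leavevmode
\begin{enumerate}
\item The sublevel sets of $e_\psi$ in $\cH_\psi(D)$ are convex and
relatively compact in $L^1_{\loc}(D)$.
\item For $w\in\cH_\psi(D)$ and $\eta>0$, there is $v\in\cV(D)$ with
$v\leq w+2\eta$ and $e_\psi(v)\leq e_\psi(w)$.
\item For $w\in\cH_\psi(D)$ and $s>0$, there is $w'\in\cH_\psi(D)$ with
$w'>-2s$ and $\|H_\psi(w')-H_\psi(w)\|\leq2e_\psi(w)/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Along a segment $w_t=w+t\dot w$ in $\cH_\psi(D)$, integration by
parts gives
\[
 \frac d{dt}e_\psi(w_t)=n\int(-\dot w)H_\psi(w_t),\qquad
 \frac{d^2}{dt^2}e_\psi(w_t)=n(n-1)\int d\dot w\wedge d^c\dot w\wedge
 (\ddc w_t)^{n-2}\wedge\ddc\psi\geq0 .
\]
So $e_\psi$ is convex. Its tangent at $\rho$ gives
$n\int(-w)H_\psi(\rho)\leq e_\psi(w)+(n-1)e_\psi(\rho)$. Thus a
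sublevel set is an $L^1$-bounded family of subharmonic functions.

(2) By Hopf's lemma, $w=a\rho$ near $\partial D$ with $a$ smooth and
positive. So along $\partial D$ we have $\partial w\neq0$, and $\ddc w$
is positive on $\ker\partial w$. After decreasing $\eta$, the same
holds on $\{w\geq-2\eta\}$. Let $\xi$ be smooth, with $0\leq\xi'\leq1$,
$\xi=0$ on $[-\eta,\infty)$, and $\xi'=1$ on $(-\infty,-2\eta]$. Put
$v=\xi(w)$, so that $v\leq w+2\eta$. Where $w<-2\eta$, we have
$\ddc v=\ddc w$. Elsewhere $\ddc v$ is semipositive on the hyperplane
$\ker\partial w$. Hence $v\in\cV(D)$. Finally,
\[
 e_\psi(v)=\int\xi'(w)^n\,dw\wedge d^cw\wedge(\ddc w)^{n-2}\wedge\ddc\psi
 \leq e_\psi(w).
\]

(3) Take $w'=\xi(w)$, where now $\xi$ is smooth and convex, $\xi'>0$,
$\xi>-2s$, and $\xi(t)=t$ for $t\geq-s$. The two measures agree on
$\{w>-s\}$, and they have the same total mass by Stokes' theorem. The
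set $\{w\leq-s\}$ has $H_\psi(w)$-measure at most $e_\psi(w)/s$.
\end{proof}

\begin{lemma}\label{lem:solve}
Let $\nu$ be a measure with smooth density on $\overline D$ such that
$\int(-w)\,d\nu\leq C\,e_\psi(w)^{1/n}$ for all $w\in\cH_\psi(D)$. For
every $\delta>0$ there is $w\in\cH_\psi(D)$ with
\[
 \|H_\psi(w)-\nu\|\leq\delta,\qquad e_\psi(w)\leq C^{n/(n-1)}+\delta .
\]
\end{lemma}

\begin{proof}
Collins and Picard \cite{CP} proved that the Dirichlet problem for a
complex Hessian equation on a compact Hermitian manifold with
boundary, with smooth data and positive right side, has a smooth
admissible solution whenever it has a smooth admissible subsolution
with the same boundary values. Here a large multiple $A\rho$ is a
subsolution of
\[
 H_\psi(w_s)=\nu+s\beta^n,\qquad w_s|_{\partial D}=0,
\]
for all $0<s\leq1$. The solutions satisfy $w_s\geq A\rho$ by the
maximum principle. Therefore
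$e_\psi(w_s)\leq C\,e_\psi(w_s)^{1/n}+O(s)$. Take $s$ small.
\end{proof}

\subsection{Sequences of bounded energy}

Multiplying $\varphi$ by a positive constant and adding a constant do
not affect Theorem~\ref{thm:A}. So we assume $-1\leq\varphi\leq0$.

Fix standard sets $D_j$ exhausting $\Omega$, and numbers
$\eps_j\downarrow0$ with
$2\eps_j<\operatorname{dist}(D_j,\partial\Omega)$. Let $\sigma_j$ be a
radial mollifier supported in $\{|y|<\eps_j\}$, and put
\[
 \varphi_j=\varphi*\sigma_j+\eps_j(1+|z|^2),\qquad
 \cH_j=\cH_{\varphi_j}(D_j).
\]
If $v\in\cV(D_j)$ and $|y|<\eps_j$, the translate $v_y=v(\cdot+y)$
belongs to $\cV(\Omega)$. Since $e_\psi(v)$ is linear in $\psi$ and
nonnegative for psh $\psi$,
\begin{equation}\label{eq:average}
 \int e_\varphi(v_y)\,\sigma_j(y)\,dy=e_{\varphi*\sigma_j}(v)
 \leq e_{\varphi_j}(v).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Necessity follows from Corollary~\ref{cor:necessary}(1). Conversely,
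let $\mu$ be finite and satisfy \eqref{eq:trace}. For $v\in\cV(D_j)$,
Jensen's inequality and \eqref{eq:average} give
\[
 \int(-v)\,d(\mu*\sigma_j)
 \leq C\int e_\varphi(v_y)^{1/n}\sigma_j(y)\,dy
 \leq C\,e_{\varphi_j}(v)^{1/n}.
\]
By Lemma~\ref{lem:cone}(2), the same inequality holds on $\cH_j$.
Lemma~\ref{lem:solve} provides $w_j\in\cH_j$ with
\begin{equation}\label{eq:wj}
 \bigl\|H_{\varphi_j}(w_j)-(\mu*\sigma_j)|_{D_j}\bigr\|\leq1/j,\qquad
 e_{\varphi_j}(w_j)\leq C^{n/(n-1)}+1 .
\end{equation}
Corollary~\ref{cor:diagonal}(1) now gives $\mu\in\sR_e(\varphi)$.
\end{proof}

\subsection{Sequences with a common lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Let $v\in\cV(\Omega)$ satisfy $v\leq-1$ on $K$. Applying
Corollary~\ref{cor:necessary}(2) to $2Mv$ gives
$M\mu(K)\leq(2M)^ne_\varphi(v)$. This is the upper bound.

For the lower bound, assume $\kappa=\Capa_\varphi(K)>0$. Let $U_j$ be
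the open $2\eps_j$-neighborhood of $K$, with $j$ so large that
$U_j\Subset D_j$. Put
$\mathcal B=\{w\in\cH_j:e_{\varphi_j}(w)\leq\kappa\}$. We claim that
there is a smooth probability measure $\nu_j$, compactly supported in
$U_j$, with
\begin{equation}\label{eq:frostman}
 \int(-w)\,d\nu_j\leq2\qquad(w\in\mathcal B).
\end{equation}

Suppose not. By Lemma~\ref{lem:cone}(1), the closure of $\mathcal B$
in $L^1_{\loc}$ is compact and convex. The minimax theorem gives
$w_\infty$ in this closure with $\int(-w_\infty)\,d\nu\geq2$ for every
smooth probability measure $\nu$ compactly supported in $U_j$. Thus
$w_\infty\leq-2$ almost everywhere on $U_j$. By Hartogs' lemma for
subharmonic functions, some $w\in\mathcal B$ is at most $-3/2$ on the
closed $\eps_j$-neighborhood of $K$. Lemma~\ref{lem:cone}(2) then
gives $v\in\cV(D_j)$ with $e_{\varphi_j}(v)\leq\kappa$ and
$v_y\leq-5/4$ on $K$ for $|y|<\eps_j$. So
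$e_\varphi(v_y)\geq(5/4)^n\kappa$, contradicting \eqref{eq:average}.

By homogeneity, \eqref{eq:frostman} means that
$\int(-w)\,d\nu_j\leq2(e_{\varphi_j}(w)/\kappa)^{1/n}$ on $\cH_j$. Put
$t=2^{-n}(M/32)^{n-1}\kappa$. Apply Lemma~\ref{lem:solve} to $t\nu_j$
with $C=2t\kappa^{-1/n}$, for which $C^{n/(n-1)}=tM/32$. We obtain
$w_j\in\cH_j$ with
\[
 \|H_{\varphi_j}(w_j)-t\nu_j\|\leq1/j,\qquad
 e_{\varphi_j}(w_j)\leq tM/16 .
\]
Lemma~\ref{lem:cone}(3) with $s=M/4$ gives $w_j'\in\cH_j$ with
$w_j'>-M/2\geq1-M$ and
\[
 \|H_{\varphi_j}(w_j')-t\nu_j\|\leq t/2+1/j .
\]
A subsequence of these measures converges to a measure $\mu$, and
$\mu(K)\geq t/2=2^{4-6n}M^{n-1}\kappa$ because the $U_j$ shrink to
$K$. By Corollary~\ref{cor:diagonal}(2), $\mu\in\sR_M(\varphi)$.

(2) Necessity follows from (1). For sufficiency, first let $\mu$
satisfy \eqref{eq:trace}, and take $w_j$ as in \eqref{eq:wj}. Apply
Lemma~\ref{lem:cone}(3) to $w_j$ with a fixed $s$, and pass to a
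subsequence. Corollary~\ref{cor:diagonal}(2) gives
$\mu_s\in\sR_{2s+1}(\varphi)$ with $\|\mu_s-\mu\|=O(1/s)$. So it is
enough to approximate in norm by measures satisfying \eqref{eq:trace}.

Let $\mu$ be finite and vanish on compact sets of capacity zero. We
may assume that it is supported in a compact set $L\subset\Omega$. The
measures on $L$ of mass at most one that satisfy \eqref{eq:trace} with
$C=1$ form a weak$^*$ compact convex set $\mathcal K$. By the
Glicksberg--K\"onig--Seever decomposition \cite[Theorem~9.4.4]{Ru},
\[
 \mu=g\nu+\mu',
\]
where $\nu\in\mathcal K$, $g\geq0$, and $\mu'$ is carried by a Borel
set $Z\subset L$ that is null for every member of $\mathcal K$.

Suppose that a compact set $K\subset Z$ has positive capacity. By (1),
some $\lambda\in\sR_2(\varphi)$ charges $K$. By
Corollary~\ref{cor:necessary}(2),
\[
 \int_K(-v)\,d\lambda\leq2\lambda(K)+e_\varphi(v)\qquad(v\in\cV(\Omega)).
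\]
So a positive multiple of $\lambda|_K$ lies in $\mathcal K$, which is
impossible. Thus every compact subset of $Z$ has capacity zero, and
$\mu'=0$. The measures $\min\{g,k\}\nu$ satisfy \eqref{eq:trace} and
tend to $\mu$ in norm.
\end{proof}

\section{Strictly plurisubharmonic limits}\label{sec:hessian}

In this section $\Omega=\B$ is the unit ball and $\rho_0=|z|^2-1$. We
write $H$, $e$ and $\cH$ for $H_{\rho_0}$, $e_{\rho_0}$ and
$\cH_{\rho_0}(\B)$, so that $H(w)=(\ddc w)^{n-1}\wedge\beta$. We use
the following facts about $\cE^1=\cE^1_{n-1}(\B)$ from \cite{Lu}; see
also \cite{Bl,SA}.
\begin{enumerate}
\item[(a)] Every $w\in\cE^1$ is the decreasing limit of
$(n-1)$-subharmonic functions $w_k\in C(\overline\B)$ that vanish on
$\partial\B$. Along any such sequence, $H(w_k)\to H(w)$ and
$e(w_k)\leq e(w)$.
\item[(b)] A measure $\mu$ equals $H(w)$ for some $w\in\cE^1$ if and
only if $\cE^1\subset L^1(\mu)$.
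\item[(c)] Such measures vanish on $(n-1)$-polar sets. Every compact
set that is not $(n-1)$-polar carries a nonzero one, namely the Hessian
measure of its relative extremal function.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We may assume that the ball is $\B$. The functions $c\rho_0-\varphi$
and $\varphi-c^{-1}\rho_0$ have positive $\ddc$. By
Proposition~\ref{prop:key}, $c^{-1}e\leq e_\varphi\leq c\,e$ on
$\cV(\B)$. By Theorem~\ref{thm:A}, it therefore suffices to prove (1)
for $\varphi=\rho_0$.

We first approximate by smooth functions. In (a), we may replace $w_k$
by $\max\{w_k,k\rho_0\}$, so assume $w_k\geq k\rho_0$. Let
$w_{k,\eps}$ be a mollification, and put
\[
 w_k'=k\rho_0+\chi_\delta(w_{k,\eps}-2\delta-k\rho_0)+\delta\rho_0 .
\]
For $\eps$ small compared with $\delta$, the middle term vanishes near
the boundary of the domain of $w_{k,\eps}$, and we extend it by zero.
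Then $w_k'\in\cH$, and $w_k'\to w_k$ uniformly as $\delta,\eps\to0$.
The total masses of $H(w'_k)$ stay bounded, since
$w_k'=(k+\delta)\rho_0$ near $\partial\B$. Hence
$H(w_k')\to H(w_k)$ and $e(w_k')\to e(w_k)$.

If $\mu=H(w)$ is finite and $w\in\cE^1$, this gives a sequence in
$\cH$ with bounded energies whose Hessian measures tend to $\mu$.
Corollary~\ref{cor:diagonal}(1), with $\varphi_j=\rho_0+1/j$, shows
that $\mu\in\sR_e(\rho_0)$.

Conversely, let $\mu\in\sR_e(\rho_0)$. By Theorem~\ref{thm:A} and
Lemma~\ref{lem:cone}(2), $\int(-w)\,d\mu\leq C\,e(w)^{1/n}$ on $\cH$.
The inequality passes to the functions $w_k$ by uniform approximation,
and then to $\cE^1$ by monotone convergence. By (b), $\mu=H(w)$ for
some $w\in\cE^1$. This proves (1).

For (2), let $K\subset\B$ be compact. The limit along a locally
uniformly bounded sequence lies in $\sR_e$ on a smaller ball
containing $K$. By (1) and (c), it vanishes on $K$ if $K$ is
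$(n-1)$-polar. If $K$ is not $(n-1)$-polar, then by (c) and (1) it
carries a nonzero member of $\sR_e(\varphi)$. So \eqref{eq:trace}
gives $\Capa_\varphi(K)>0$. After normalizing $\varphi$,
Theorem~\ref{thm:B}(1) gives a limit that charges $K$.
\end{proof}

\begin{proposition}\label{prop:bounded}
If $w$ is a bounded $(n-1)$-subharmonic function on $\B$, then
$H(w)\in\sR_M(\rho_0)$ for some $M$.
\end{proposition}

\begin{proof}
Assume $w\leq0$. Apply Corollary~\ref{cor:diagonal}(2) with
$\varphi_j=\rho_0+1/j$ and $w_j=w*\sigma_j+\rho_0/j$. These functions
are admissible and uniformly bounded, and $H(w_j)\to H(w)$ by
\cite{Bl}.
\end{proof}

\begin{example}
Write $z=x+iy$, and let $\lambda$ be Lebesgue measure on
$\mathbb R^n\cap\B$. For $n\geq3$, put $a=(n-2)/(n-1)$ and $w=|y|^a$.
Off $\mathbb R^n$, the eigenvalues of $\ddc w$ are proportional to
$(a-1,1,\dots,1)$, so $H(w)=0$ there. The smoothings
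$(|y|^2+\eps^2)^{a/2}$ show that $w$ is $(n-1)$-subharmonic and that
$H(w)$ is a positive multiple of $\lambda$. By
Proposition~\ref{prop:bounded}, $\lambda$ is a limit along a locally
uniformly bounded sequence tending to $|z|^2$.

For $n=2$, the plane $\mathbb R^2$ is polar in $\mathbb R^4$, so no
such limit charges it. Yet $\lambda$ is the Monge--Amp\`ere measure of
a multiple of the Lipschitz psh function $|y|$.
\end{example}

\section{Restrictions and a further question}\label{sec:question}

\subsection{Dimension two}

In Proposition~\ref{prop:key}, the index of $v$ matters only after
restriction to the hypersurface $Y$. When $n=2$, $Y$ is a curve and
the condition is automatic. So \eqref{eq:key} and
Corollary~\ref{cor:necessary} hold for all nonpositive test functions.
Applying them to smoothings of $-|f|$, we see that \eqref{eq:trace} is
equivalent to
\[
 \int|f|\,d\mu\leq C\Bigl(\int df\wedge d^cf\wedge\ddc\varphi\Bigr)^{1/2}
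 \qquad(f\in C_c^\infty(\Omega)).
\]
Thus in $\C^2$ the limits of bounded energy are the finite measures of
finite energy for the Dirichlet form of the current $\ddc\varphi$.

\subsection{The remaining question}

The Runge hypothesis was used to pass to algebraic hypersurfaces and
to extend functions to $\C^n$. On an arbitrary domain our results
apply to every relatively compact ball, but we make no global claim
there.

Theorem~\ref{thm:A} is an exact characterization. For sequences with a
common lower bound, Theorem~\ref{thm:B} determines the null sets, the
maximal masses up to constants, and the norm closure. It does not
determine the set of limits itself, whose finite members can form a
proper subset of $\sR_e(\varphi)$. For example, take $n=2$ and
$\varphi=\rho_0$ on $\B$. Corollary~\ref{cor:necessary}(2), applied to
rescalings of one test function, shows that members of $\sR_M(\rho_0)$
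give mass $O(r^2)$ to the ball $\{|z|<r\}$. The measure
$|z|^{-5/2}\beta^2$ violates this bound but lies in $H^{-1}$.

\begin{question}
Is there a capacitary or integral condition that characterizes
$\bigcup_M\sR_M(\varphi)$ exactly, at least for $\varphi=|z|^2$?
\end{question}

\end{document}
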